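\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\vk{\mathbf{k}}
\def\vu{\mathbf{u}}
\def\vv{\mathbf{v}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cont}{\operatorname{cont}}
\def\mand{\qquad\mbox{and}\qquad}

\begin{document}

\title[Counting resonant Rossby triads]{Counting resonant triads of Rossby waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, apart from zonal interactions, Rossby waves on the square torus have at most $H^{8/9+o(1)}$ primitive resonant triads containing a wavevector of size at most $H$. We deduce asymptotic formulas, with main terms linear in $H$, for the number of all non-zonal triads in a box and for the number of resonant wavevectors in a box. This disproves the growth rates predicted by Kopp. We also prove Kopp's conjecture that every non-zero zonal wavenumber occurs in infinitely many wavevectors of primitive triads.
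\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Set-up}
The Charney--Hasegawa--Mima equation on the square torus, with infinite deformation radius, has plane wave solutions known as \emph{Rossby waves} or \emph{drift waves}. They are indexed by non-zero wavevectors $(a,b)\in\Z^2$, and their frequency is a constant multiple of $a/(a^2+b^2)$. We identify $(a,b)$ with the Gaussian integer $k=a+ib$, so that this fraction equals $\Re(1/k)$, and put $\|k\|=\max\{|a|,|b|\}$.

A \emph{resonant triad}, or simply a \emph{triad}, is a triple $\vk=(k_1,k_2,k_3)$ of non-zero Gaussian integers with
\begin{equation}\label{eq:res}
k_1+k_2+k_3=0 \mand \Re\left(\frac1{k_1}+\frac1{k_2}+\frac1{k_3}\right)=0.
\end{equation}
It is \emph{primitive} if no rational integer greater than $1$ divides all its entries. It is \emph{zonal} if $\Re k_j=0$ for some $j$. Up to order, the zonal triads are those with three purely imaginary entries and those of the form $(k,-\bar k,\bar k-k)$, so only the others are of arithmetic interest.

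Let $\cR$ be the set of non-zonal triads and let $\cR^*$ be the set of primitive ones among them. Writing $\|\vk\|=\max_j\|k_j\|$, we define
\begin{align*}
\cR(H)&=\{\vk\in\cR:~\|\vk\|\le H\},\\
\cR^*(H)&=\{\vk\in\cR^*:~\|\vk\|\le H\},\\
\cS^*(H)&=\{\vk\in\cR^*:~\min\{\|k_1\|,\|k_2\|,\|k_3\|\}\le H\}.
\end{align*}
Further, let $\Lambda$ and $\Lambda^*$ be the sets of wavevectors which occur in some triad from $\cR$ and from $\cR^*$, respectively, and put
\[
\Lambda(H)=\{k\in\Lambda:~\|k\|\le H\},\qquad
\Lambda^*(H)=\{k\in\Lambda^*:~\|k\|\le H\}.
\]
Our subject is the growth of these sets as $H\to\infty$.

\subsection{Motivation and approach}
By a theorem of Yamada and Yoneda~\cite{YY}, exact resonances govern the dynamics when the $\beta$-effect is strong. This has led to a study of~\eqref{eq:res} as a Diophantine system. Bustamante and Hayat~\cite{BH} classified its solutions by means of quadratic forms, and Kishimoto and Yoneda~\cite{KY} proved that $\Lambda$ avoids the real axis. Kopp~\cite{Kopp} showed that the quintic surface defined by~\eqref{eq:res} is rational and described an elliptic fibration on it. Another parametrisation and a search algorithm are given in~\cite{HAWAB}.

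These descriptions do not count the triads, because the parametrising polynomials can have large common divisors, so that large parameters may give small triads. On numerical evidence, Kopp~\cite[Section~1.7]{Kopp} predicted that $\#\cR^*(H)$ and $\#\Lambda^*(H)$ grow linearly, and hence that $\#\cR(H)$ and $\#\Lambda(H)$ have order $H\log H$. He also conjectured that $\Lambda^*$ has infinitely many points on each vertical line $\Re k=a$ with $a\in\Z\setminus\{0\}$. We know of no earlier upper bound close to linear. For comparison, the determinant method of Salberger~\cite{Sal} leads to the exponent $3/\sqrt d$ for surfaces of degree $d$, which exceeds $1$ for quintics.

We show that these four predictions on growth are false, while the conjecture on vertical lines is true.

We regard the second condition in~\eqref{eq:res} as a linear equation in the six unit fractions $1/k_j$ and $1/\bar k_j$. A prime cannot divide just one denominator in such an equation, so the solutions can be sorted by the common divisors of the denominators. This principle has been used by Karatsuba~\cite{Kar} and Heath-Brown~\cite{HB}, and our factorisation is a Gaussian form of one used by Vaughan and Wooley~\cite{VW2}. The main new point is that each triad gives rise to two cubic curves
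\[
y_1+y_2+y_3=0,\qquad y_1y_2y_3=n,
\]
either of which determines it up to $H^{o(1)}$ possibilities. Large common divisors force large cubes to divide $n$, and then few curves can occur. Points on these curves are counted by a theorem of Dujella~\cite{Duj}. Three elementary estimates cover the remaining ranges.

\subsection{Notation}
We write $F\ll G$ or $F=O(G)$ if $|F|$ is at most a constant multiple of $G$, and $F\asymp G$ if $F\ll G\ll F$. An inequality $F\le GH^{o(1)}$ means that $F\ll GH^{\varepsilon}$ for every fixed $\varepsilon>0$. Implied constants may depend on $\varepsilon$ and on the exponents in hypotheses of the form $|n|\le H^{O(1)}$, and are otherwise absolute.

Indices of triples are read modulo $3$. The \emph{content} $\cont\alpha$ of a non-zero $\alpha\in\Z[i]$ is the largest rational integer dividing $\alpha$. We use without comment the divisor bound: a non-zero element of $\Z$ or $\Z[i]$ of modulus at most $H^{O(1)}$ has at most $H^{o(1)}$ divisors.

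\section{Main results}

\subsection{Bounds for primitive triads}
Our principal estimate restricts the size of only one of the three waves.

\begin{theorem}\label{thm:prim}
We have
\[
\#\cS^*(H)\le H^{8/9+o(1)}.
\]
\end{theorem}

Since $\cR^*(H)\subseteq\cS^*(H)$ and $\#\Lambda^*(H)\le3\#\cS^*(H)$, it follows that
\begin{equation}\label{eq:prim}
\#\cR^*(H)\le H^{8/9+o(1)}\mand \#\Lambda^*(H)\le H^{8/9+o(1)}.
\end{equation}
Up to the exclusion of trivial solutions, these are the functions denoted by $F_3$ and $F_1$ in~\cite{Kopp}.

\subsection{Asymptotic formulas for all triads}
As the exponent in~\eqref{eq:prim} is below $1$, most triads are multiples of small ones. This determines the growth of $\cR(H)$ and $\Lambda(H)$.

\begin{theorem}\label{thm:asymp}
The series $\kappa=\sum_{\vk\in\cR^*}\|\vk\|^{-1}$ converges to a positive number, and
\[
\#\cR(H)=\kappa H+O\left(H^{8/9+o(1)}\right).
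\]
Moreover, there is a constant $\kappa_0>0$ such that
\[
\#\Lambda(H)=(\kappa_0+o(1))H.
\]
\end{theorem}

\subsection{Wavevectors on vertical lines}
Our last result proves~\cite[Conjecture~1.6]{Kopp} by an explicit construction.

\begin{theorem}\label{thm:vert}
Let $a\ne0$ be an integer. If $r$ and $s$ are positive integers with
\[
r^2-4(a^2+1)s^2=1\mand a\mid s,
\]
then $a+ib\in\Lambda^*$ for $b=1+(a^2+1)s(r+2s)$. In particular, there are infinitely many integers $b$ with $a+ib\in\Lambda^*$.
\end{theorem}

For example, $(a,r,s)=(2,9,2)$ leads to the triad
\[
(2+131i,\ -512+794i,\ 510-925i).
\]

\subsection{On the tightness of the bounds}
The exponent $8/9$ cannot be replaced by anything less than $2/3$, since
\begin{equation}\label{eq:low}
\#\cR^*(H)\gg H^{2/3}.
\end{equation}
We verify this after Lemma~\ref{lem:param}.

We expect~\eqref{eq:low} to give the true order. In Lemma~\ref{lem:param}, four integer parameters of size $U$ typically give a triad of size $U^6/(wz)$, where $w$ and $z$ are the contents of two Gaussian integers. If a given pair $(w,z)$ occurs with probability about $(wz)^{-2}$, the total should be about
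\[
\sum_{w,z\ge1}(Hwz)^{2/3}(wz)^{-2}\asymp H^{2/3}.
\]
This is only a heuristic, and it plays no part in the proofs.

\section{Preliminary results}

\subsection{Counting points in lattices and on curves}
The first lemma is standard.

\begin{lemma}\label{lem:latt}
Let $\Gamma\subseteq\Z^2$ be a lattice of index $m$ and let $L_1,L_2>0$. The non-zero points of $\Gamma$ in $[-L_1,L_1]\times[-L_2,L_2]$ lie on $O(1+L_1L_2/m)$ lines through the origin.
\end{lemma}

\begin{proof}
Suppose that they occupy $\ell\ge2$ lines. Take a pair of opposite points on each line and order these $2\ell$ points by argument. Consecutive points form with the origin $2\ell$ triangles inside the rectangle. These have disjoint interiors and each has area at least $m/2$. Thus $\ell m\le4L_1L_2$.
\end{proof}

\begin{lemma}\label{lem:conic}
Let $q\in\Z[i]$ and $m\in\Z$ be non-zero, with $|q|,|m|\le H^{O(1)}$. Then $\Im(\bar qt^2)=m$ has at most $H^{o(1)}$ solutions $t\in\Z[i]$ with $|t|\le H^{O(1)}$.
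\end{lemma}

\begin{proof}
With $q=q_1+iq_2$ and $t=x+iy$, the equation reads
\[
2q_1xy-q_2(x^2-y^2)=m.
\]
If $q_2=0$, the divisor bound applies. Otherwise it becomes
\[
(q_2x-q_1y)^2-|q|^2y^2=-q_2m.
\]
For non-zero integers $a,b,c$, the equation $aX^2+bY^2=c$ has $O((|abc|P)^\varepsilon)$ integer solutions with $|X|,|Y|\le P$, for any $P\ge 1$, see~\cite[Lemma~3.5]{VW1}. The result follows.
\end{proof}

The next result is due to Dujella~\cite[Corollary~1.3]{Duj}. It extends work of Bombieri and Zannier~\cite{BZ} and of Naccarato~\cite{Nac}. By height we mean the absolute multiplicative Weil height.

\begin{lemma}\label{lem:Duj}
Let $\K$ be a number field and let $\ell$ be a prime. There is a constant $c_0=c_0(\K,\ell)$ with the following property. Suppose that an elliptic curve $y^2=x^3+ax^2+bx+c$ over $\K$ has a $\K$-rational point of order $\ell$. If $P\ge\exp(\exp1)$ and $P$ is at least the height of $(1:a:b:c)$, then the curve has at most $P^{c_0/\log\log P}$ points over $\K$ whose $x$-coordinate has height at most $P$.
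\end{lemma}

\begin{lemma}\label{lem:cubic}
Let $n\in\Z[i]$ with $0<|n|\le H^{O(1)}$. The system
\[
y_1+y_2+y_3=0,\qquad y_1y_2y_3=n
\]
has at most $H^{o(1)}$ solutions in elements of $\Q(i)$ of height at most $H^{O(1)}$.
\end{lemma}

\begin{proof}
We have $(y_2-y_3)^2=y_1^2-4n/y_1$. Hence
\[
(x,y)=\left(-4n/y_1,\ 4n(y_2-y_3)/y_1\right)
\]
lies on the curve $y^2=x^3+16n^2$, and this point determines the solution. The point $(0,4n)$ has order $3$, so Lemma~\ref{lem:Duj} applies with $\K=\Q(i)$.
\end{proof}

\subsection{Triads and their shapes}
A \emph{shape} is a triple $\vu=(u_1,u_2,u_3)$ of non-zero, pairwise coprime Gaussian integers with sum zero. It is determined by the ratio $u_1/u_3$ up to one of the four units. Dividing by a greatest common divisor, we can write any triad as $\lambda\vu$, where $\lambda\in\Z[i]$ and $\vu$ is a shape.

To a shape we attach the rational integers
\[
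n_j=|u_j|^2,\qquad \xi_j=n_{j+1}-n_{j+2},\qquad \Delta=\Im(u_j\bar u_{j+1}),
\]
and the Gaussian integers
\[
C=u_1u_2u_3,\qquad Q=u_j^2-u_{j+1}u_{j+2},\qquad R=n_j-u_{j+2}\bar u_{j+1}.
\]
Because $u_1+u_2+u_3=0$, none of $\Delta$, $Q$, $R$ depends on $j$. In fact,
\[
Q=u_1^2+u_1u_2+u_2^2,\qquad R=S+i\Delta,\qquad\text{where } S=\frac{n_1+n_2+n_3}2.
\]
We have $Q\ne0$, as $\sqrt{-3}\notin\Q(i)$. Also $Q$ is coprime to each $u_j$, and hence to $C$. We call $\vu$ \emph{non-degenerate} if $\Delta\xi_1\xi_2\xi_3\ne0$.

We need the identities
\begin{gather}
Q\bar u_j=\xi_{j+2}u_j-\xi_ju_{j+1},\label{eq:id1}\\
\Im\left(Q\bar u_j^2\right)=\Delta\xi_j,\qquad \Im\left(Q\bar Cu_j\right)=\Delta\xi_jn_j,\label{eq:id2}\\
|Q|^2=\xi_1^2+\xi_1\xi_2+\xi_2^2=S^2-3\Delta^2.\label{eq:id3}
\end{gather}
By homogeneity and cyclic symmetry, it is enough to check~\eqref{eq:id1} and~\eqref{eq:id3} for $j=1$ and $\vu=(1,t-1/2,-t-1/2)$, with a complex number $t=x+iy$. In this case
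\begin{gather*}
Q=t^2+3/4,\qquad S=|t|^2+3/4,\qquad \Delta=-y,\\
\xi_1=-2x,\qquad \xi_2=|t|^2+x-3/4,\qquad \xi_3=-|t|^2+x+3/4,
\end{gather*}
and both follow on expanding. Multiplying~\eqref{eq:id1} by $\bar u_j$ gives the first part of~\eqref{eq:id2}. The second part then follows from $Q\bar Cu_j=n_jQ(\bar u_j^2-\bar Q)$.

From now on we write
\[
w=\cont Q,\qquad z=\cont C,\qquad q=Q/w,\qquad c=C/z.
\]
The following is Kopp's birational parametrisation~\cite[Theorem~1.2]{Kopp}, in a form which shows the exact common factor.

\begin{lemma}\label{lem:param}
The primitive triads of shape $\vu$ are exactly $\vk=\pm iq\bar c\,\vu$. They satisfy
\begin{equation}\label{eq:Rek}
|\Re k_j|=\frac{|\Delta\xi_j|n_j}{wz},
\end{equation}
so they are non-zonal if and only if $\vu$ is non-degenerate.
\end{lemma}

\begin{proof}
Since $1/u_1+1/u_2+1/u_3=-Q/C$, the triple $\lambda\vu$ satisfies~\eqref{eq:res} exactly when $\lambda$ is a real multiple of $iq\bar c$.

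Suppose that a rational prime $p$ divides $q\bar c$. It divides neither factor, so $p=\pi\bar\pi$ for a Gaussian prime $\pi$ with $\pi\mid q$ and $\bar\pi\mid\bar c$. Then $\pi$ divides both $Q$ and $C$, which is impossible. Thus $\cont(q\bar c)=1$, and $\lambda$ is an integer multiple of $iq\bar c$. The triad $\lambda\vu$ is primitive exactly when $\cont\lambda=1$, which proves the first claim. Formula~\eqref{eq:Rek} follows from~\eqref{eq:id2}.
\end{proof}

We can now justify~\eqref{eq:low}. A positive proportion of pairs of Gaussian integers are coprime, so there are $\gg U^4$ shapes with $|u_1|,|u_2|\le U$. The degenerate ones are zeros of a fixed non-zero polynomial in four integer variables, so there are $O(U^3)$ of them. Each of the others gives a triad $\vk\in\cR^*$ with $\|\vk\|\ll U^6$, and a triad has only four shapes. It remains to take $U$ to be a small constant multiple of $H^{1/6}$.

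\subsection{Common divisors}
Let $\vu$ be a non-degenerate shape. We put
\begin{gather*}
d_j=\cont u_j,\qquad g_j=\gcd(u_{j+1},\bar u_{j+2}),\qquad z_j=d_j|g_j|^2,\\
d=d_1d_2d_3,\qquad h=\gcd(\xi_1,\xi_2,\xi_3),\qquad \mu_j=\xi_j/h,\qquad e=w/h,
\end{gather*}
with any choice of associate for $g_j\in\Z[i]$. The $\mu_j$ are non-zero, have sum zero, and are pairwise coprime.

\begin{lemma}\label{lem:fact}
For a non-degenerate shape the following hold.
\begin{itemize}
\item[(i)] The six integers $d_j$, $|g_j|^2$ are pairwise coprime and $z=z_1z_2z_3$. The numbers $\gamma_j=d_jg_{j+2}\bar g_{j+1}$ satisfy $\gamma_j\mid u_j$ and $\gamma_1\gamma_2\gamma_3=z$.
\item[(ii)] The number $e$ is an integer and $\mu_1^2+\mu_1\mu_2+\mu_2^2=e^2|q|^2$.
\item[(iii)] We have $z_j\mid\mu_j$, $ed\mid\Delta$ and $eg_1g_2g_3\mid R$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $p$ be a rational prime. Suppose first that all Gaussian primes above $p$ which divide $C$ divide the same $u_j$. Then $p$ occurs to the same power in $z$ and in $d_j$. It divides none of the other five integers, since for each index $s$ the numbers $g_s$ and $\bar g_s$ divide different entries of $\vu$.

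Otherwise $p=\pi\bar\pi$ splits, with $\pi\mid u_{j+1}$ and $\bar\pi\mid u_{j+2}$ for some $j$. Then $p$ is coprime to $d$, $g_{j+1}$ and $g_{j+2}$. Its exponent in $z$ and its exponent in $|g_j|^2$ both equal
\[
\min\{\operatorname{ord}_\pi u_{j+1},\operatorname{ord}_{\bar\pi}u_{j+2}\}.
\]
This proves the first sentence of~(i). The second follows, because $d_j$, $g_{j+2}$ and $\bar g_{j+1}$ are pairwise coprime divisors of $u_j$.

(ii) By~\eqref{eq:id1}, $h$ divides $Q\bar u_1$ and $Q\bar u_2$. Hence $h\mid Q$, that is, $h\mid w$. Now divide~\eqref{eq:id3} by $h^2$.

(iii) As $Q$ and $C$ are coprime, both $e$ and $h$ are coprime to $z$. We have $d_j\mid\xi_j$, because $u_{j+1}\equiv-u_{j+2}\pmod{d_j}$. Also $|g_j|^2$ divides $n_{j+1}$ and $n_{j+2}$. Thus $z_j\mid\xi_j$, and so $z_j\mid\mu_j$.

By~\eqref{eq:id2}, $w\mid\Delta\xi_j$ for all $j$. Hence $w\mid\Delta h$, that is, $e\mid\Delta$. Each $d_j$ divides $\Delta=\Im(u_j\bar u_{j+1})$, and so $ed\mid\Delta$.

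Finally, \eqref{eq:id3} gives $e^2\mid S^2$, and hence $e\mid R$. The formula
\[
R=u_{j+1}\bar u_{j+1}-u_j\bar u_{j+2}
\]
shows that $g_j\mid R$, and $e,g_1,g_2,g_3$ are pairwise coprime.
\end{proof}

\subsection{Two invariants modulo cubes}
For a non-degenerate shape we define the non-zero Gaussian integers
\[
\Pi_1(\vu)=\xi_1\xi_2\xi_3|C|^2\mand \Pi_2(\vu)=-2i\Delta|R|^2|C|^2.
\]
A \emph{cube class} is an element of $\Q(i)^*/(\Q(i)^*)^3$.

\begin{lemma}\label{lem:class}
Let $\nu\in\{1,2\}$. Uniformly over cube classes, there are at most $H^{o(1)}$ non-degenerate shapes with $\max_j|u_j|\le H^{O(1)}$ for which $\Pi_\nu(\vu)$ lies in a given cube class.
\end{lemma}

\begin{proof}
Put
\[
\vv=\begin{cases}(\bar u_1,\bar u_2,\bar u_3),&\text{if }\nu=1,\\
(\bar u_1,\bar u_3,\bar u_2),&\text{if }\nu=2,\end{cases}
\qquad \delta_j=u_{j+1}v_{j+1}-u_{j+2}v_{j+2}.
\]
Then $(\delta_1,\delta_2,\delta_3)$ equals $(\xi_1,\xi_2,\xi_3)$ or $(2i\Delta,-R,\bar R)$, respectively. In both cases $\Pi_\nu(\vu)=\delta_1\delta_2\delta_3|C|^2$.

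The definition of $\delta_j$ gives $\sum_j\delta_j=\sum_j\delta_ju_jv_j=0$. Since $\vu$ and $\vv$ have sum zero, for each $s\in\{0,1,-1\}$ the difference $u_{j+s}v_{j-s}-u_jv_j$ does not depend on $j$. Indeed,
\[
(u_2v_3-u_1v_1)-(u_3v_1-u_2v_2)=u_2(v_2+v_3)-v_1(u_1+u_3)=0,
\]
and the other cases follow by shifting indices and exchanging $\vu$ and $\vv$. Therefore, for each $s$,
\begin{equation}\label{eq:three}
\sum_{j=1}^3\delta_ju_{j+s}v_{j-s}=0\mand \prod_{j=1}^3\delta_ju_{j+s}v_{j-s}=\Pi_\nu(\vu).
\end{equation}

Let $n$ be the value of $\Pi_\nu$ at one of the shapes being counted. For any such shape $\vu$ we have $\Pi_\nu(\vu)=n\ell^3$, where $\ell\in\Q(i)^*$ has height at most $H^{O(1)}$. Set
\[
y_{s,j}=\delta_ju_{j+s}v_{j-s}/\ell.
\]
By~\eqref{eq:three} and Lemma~\ref{lem:cubic}, applied for each $s$, there are at most $H^{o(1)}$ possibilities for these nine numbers. They determine
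\[
y_{0,j}\,y_{1,j-1}\,y_{-1,j+1}=u_j^3\,\delta_1\delta_2\delta_3v_1v_2v_3/\ell^3,\qquad j=1,2,3,
\]
and hence $(u_1/u_3)^3$. This leaves $O(1)$ choices for $\vu$.
\end{proof}

\section{Proof of Theorem~\ref{thm:prim}}

\subsection{Dyadic ranges}
By Lemma~\ref{lem:param}, after permuting the entries of a triad, it suffices to count non-degenerate shapes with
\[
|u_1|<|u_2|<|u_3|\mand |qcu_1|\le2H.
\]
Write $x\sim X$ for $X\le x<2X$. Given powers of two $U,V,A,B,E,D,K\ge1$, let $\cU$ be the set of these shapes for which
\begin{gather*}
|u_3|\sim U,\qquad |u_1|\sim V,\qquad |q|\sim A,\qquad |c|\sim B,\\
e\sim E,\qquad d\sim D,\qquad z_1\sim K.
\end{gather*}
We assume that $\cU$ is not empty, and put
\[
N=ABV\le2H\mand T=U/V\ge1.
\]

For $\vu\in\cU$ the triangle inequality gives $|u_2|\ge|u_3|/2$, so
\begin{equation}\label{eq:size1}
z\asymp U^2V/B,\qquad \Delta\ll UV,\qquad R\ll U^2.
\end{equation}
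We also have
\begin{equation}\label{eq:size2}
\mu_1\ll EA/T\mand \mu_2,\mu_3\ll EA.
\end{equation}
Indeed, Lemma~\ref{lem:fact}(ii) gives $\mu_j\ll EA$ for all $j$, which is enough if $T<8$. If $T\ge8$, then $|Q|\ge|u_2u_3|-|u_1|^2\gg U^2$, whereas
\[
|\xi_1|=(|u_3|-|u_2|)(|u_3|+|u_2|)\ll UV.
\]
Thus $\mu_1\ll|Q|/(hT)\ll EA/T$.

Together with Lemma~\ref{lem:fact}(iii), these estimates yield
\begin{equation}\label{eq:size3}
ED\ll UV\mand K\ll EA/T.
\end{equation}
Moreover, by~\eqref{eq:Rek},
\[
1\le|\Re k_1|=\frac{|\Delta\mu_1|n_1}{ez}\ll N/T^2.
\]
Hence $U=VT\ll H^{3/2}$, and all seven parameters are at most $H^{O(1)}$. So there are at most $H^{o(1)}$ non-empty sets $\cU$, and it is enough to prove that
\begin{equation}\label{eq:goal}
\#\cU\le N^{8/9}H^{o(1)}.
\end{equation}

\subsection{The bound from $\Pi_1$}
Let $X=EAB/U$, so that $XD\ll N$ by~\eqref{eq:size3}. For $\vu\in\cU$ put
\[
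y_j=\frac{\mu_jn_jd}{z}=\frac{\mu_j}{z_j}\left|\frac{u_j}{\gamma_j}\right|^2d_j^3.
\]
By Lemma~\ref{lem:fact}, $y_j$ is a non-zero integer divisible by $d_j^3$. We have $y_1+y_2+y_3=0$ and
\[
\Pi_1(\vu)=(hz/d)^3y_1y_2y_3.
\]
From~\eqref{eq:size1} and~\eqref{eq:size2},
\begin{equation}\label{eq:ybox}
y_1\ll XD/T^2\mand y_2,y_3\ll XDT.
\end{equation}

We count the possible cube classes of $\Pi_1(\vu)$ in two ways. First, the class contains the non-zero integer $y_1y_2y_3/d^3\ll X^3$. So there are $O(X^3)$ classes.

Second, fix $(d_1,d_2,d_3)$, which can be done in at most $DH^{o(1)}$ ways. As the $d_j$ are pairwise coprime, the conditions
\[
d_1^3\mid y_1,\qquad d_2^3\mid y_2,\qquad d_3^3\mid y_1+y_2
\]
define a lattice of index $d^3$. By~\eqref{eq:ybox} and Lemma~\ref{lem:latt}, the points $(y_1,y_2)$ lie on $O(1+X^2/(DT))$ lines through the origin. The cube class of $y_1y_2y_3$ is constant on each line. So there are at most $(D+X^2/T)H^{o(1)}$ classes.

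Since $\min\{X^3,D\}\le(XD)^{3/4}\ll N^{3/4}$, Lemma~\ref{lem:class} gives
\begin{equation}\label{eq:B1}
\#\cU\le\left(N^{3/4}+X^2/T\right)H^{o(1)}.
\end{equation}

\subsection{The bound from $\Pi_2$}
Let $Y=UB/E$, so that $YK\ll N$ by~\eqref{eq:size3}. For $\vu\in\cU$ put
\[
y=\frac{Ru_2\bar u_3}{ez_2z_3}.
\]
From $R=n_1-u_3\bar u_2$ we find
\[
\Im y=\frac{\Delta n_1}{ez_2z_3}\mand \Pi_2(\vu)=-2i(ez_2z_3)^3|y|^2\Im y.
\]
Lemma~\ref{lem:fact} gives the divisibilities
\begin{gather*}
eg_1g_2g_3\mid R,\qquad d_2d_3g_1^2\bar g_2\bar g_3\mid u_2\bar u_3,\\
ed_1d_2d_3\mid\Delta,\qquad d_1^2|g_2g_3|^2\mid n_1.
\end{gather*}
Therefore
\begin{equation}\label{eq:ylatt}
y\in g_1^3\Z[i]\mand d_1^3\mid\Im y.
\end{equation}
As $z_2z_3=z/z_1$, we see from~\eqref{eq:size1} that
\begin{equation}\label{eq:ybox2}
\Im y\ll YK/T^2\mand y\ll YKT.
\end{equation}

The non-zero integer $z_1^{-3}|y|^2\Im y\ll Y^3$ determines the cube class of $\Pi_2(\vu)$. So there are $O(Y^3)$ classes.

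Alternatively, fix $(d_1,g_1)$ in at most $KH^{o(1)}$ ways. The two conditions in~\eqref{eq:ylatt} define sublattices of $\Z[i]$ of coprime indices $|g_1|^6$ and $d_1^3$. Their intersection has index $z_1^3$. By~\eqref{eq:ybox2} and Lemma~\ref{lem:latt}, the points $y$ lie on $O(1+Y^2/(KT))$ lines through the origin, and each line gives one cube class. So there are at most $(K+Y^2/T)H^{o(1)}$ classes.

Using $\min\{Y^3,K\}\ll N^{3/4}$ and Lemma~\ref{lem:class}, we obtain
\begin{equation}\label{eq:B2}
\#\cU\le\left(N^{3/4}+Y^2/T\right)H^{o(1)}.
\end{equation}

\subsection{Two bounds from spacing}
Suppose that $\vu,\vu'\in\cU$ have the same $d_j$ and $g_j$ for $j=1,2,3$. The determinant $u_ju_{j+1}'-u_{j+1}u_j'$ does not depend on $j$, so it is divisible by each $\gamma_j$. The $\gamma_j$ are pairwise coprime, so it is divisible by $z$. Hence the ratios $\zeta=u_1/u_3$ and $\zeta'=u_1'/u_3'$ either coincide or satisfy
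\[
|\zeta-\zeta'|\gg z/U^2\gg V/B.
\]
All these ratios lie in a disc of radius $O(V/U)$. Put
\[
J=\max\{1,B/U\}.
\]
Comparing areas, we see that $O(J^2)$ shapes in $\cU$ have given values of all $d_j$ and $g_j$. A circle meets the disc in at most one arc, of length $O(V/U)$. So only $O(J)$ of these shapes have $\zeta$ on a given circle.

By~\eqref{eq:size1} there are $O(U^2V/B)$ values of $z$, and each allows at most $H^{o(1)}$ choices of the $d_j$ and $g_j$. Thus
\begin{equation}\label{eq:B3}
\#\cU\le U^2VB^{-1}J^2H^{o(1)}.
\end{equation}

For the next bound we count the triples $(\mu_1,\mu_2,\mu_3)$. As $\mu_1$ and $\mu_2$ are coprime, Lemma~\ref{lem:fact}(ii) shows that
\[
\mu_1\equiv\rho\mu_2\pmod{e^2},\qquad\text{where}\quad\rho^2+\rho+1\equiv0\pmod{e^2}.
\]
The polynomial $\rho^2+\rho+1$ has at most two roots modulo any prime power. So there are at most $EH^{o(1)}$ pairs $(e,\rho)$, each defining a lattice of index $e^2$. A line through the origin contains at most two points with coprime coordinates. By~\eqref{eq:size2} and Lemma~\ref{lem:latt}, the number of triples $(\mu_1,\mu_2,\mu_3)$ is therefore at most $E(1+A^2/T)H^{o(1)}$.

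Fix such a triple. Since $z_j\mid\mu_j$ and $\mu_j\ne0$, there are at most $H^{o(1)}$ choices of the $d_j$ and $g_j$. Dividing the relation $\mu_2\xi_1=\mu_1\xi_2$ by $n_3$ gives
\[
(\mu_1+\mu_2)|\zeta|^2+2\mu_2\Re\zeta-\mu_1=0.
\]
As $\mu_1+\mu_2\ne0$, this places $\zeta$ on a fixed circle. Hence
\begin{equation}\label{eq:B4}
\#\cU\le E\left(1+A^2/T\right)JH^{o(1)}.
\end{equation}

\subsection{A bound from conics}
Fix $u_1$ and $q$, in $O(V^2A^2)$ ways. The shape is then determined by $t=u_2-u_3$, and $t^2=4Q-3u_1^2$. Since $\bar qQ$ is real,
\[
\Im(\bar qt^2)=3\Im(q\bar u_1^2).
\]
The right-hand side is fixed, and by~\eqref{eq:id2} it equals $3\Delta\xi_1/w\ne0$. Lemma~\ref{lem:conic} now gives
\begin{equation}\label{eq:B5}
\#\cU\le V^2A^2H^{o(1)}.
\end{equation}

\subsection{Concluding the proof}
Recalling that $N=ABV$, we can combine~\eqref{eq:B1}, \eqref{eq:B2}, \eqref{eq:B3}, \eqref{eq:B4} and~\eqref{eq:B5} as
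\[
\#\cU\le\left(N^{3/4}+N\min\{r_1,r_2,r_3,r_4,r_5\}\right)H^{o(1)},
\]
where
\begin{gather*}
r_1=\frac{E^2AB}{U^3},\qquad r_2=\frac{UB}{AE^2},\qquad r_3=\frac{U^2J^2}{AB^2},\\
r_4=\frac{EJ}{N}\max\left\{1,\frac{A^2}T\right\},\qquad r_5=\frac{VA}{B}.
\end{gather*}
There are four cases.
\begin{itemize}
\item If $T\le A^2$ and $B\le U$, then $r_3=U^2/(AB^2)$, $r_4=EA/(UB)$ and
\[
r_1^2r_2^3r_3^2r_4^2=\frac1{ABU}=\frac1{NT}.
\]
\item If $T\le A^2$ and $B>U$, then $r_3=1/A$, $r_4=EA/U^2$ and
\[
r_2r_3^4r_4^2r_5^2=\frac{V^2}{ABU^3}=\frac1{NT^3}.
\]
\item If $T>A^2$ and $B\le U$, then $r_4=E/N$ and
\[
r_1r_2^2r_4^2r_5^2=\frac1{NT}.
\]
\item If $T>A^2$ and $B>U$, then $r_4=EB/(NU)$ and
\[
r_2r_4^2r_5^2=\frac1{NT}.
\]
\end{itemize}
In each case a product of at most nine of the numbers $r_1,\ldots,r_5$, counted with multiplicity, is at most $1/N$. As $N\ge1$, one of them is at most $N^{-1/9}$. This proves~\eqref{eq:goal}, and with it Theorem~\ref{thm:prim}.

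\section{Proof of Theorem~\ref{thm:asymp}}

\subsection{Triads}
Summing~\eqref{eq:prim} over dyadic ranges gives, as $L\to\infty$,
\begin{equation}\label{eq:tail}
\sum_{\substack{\vk\in\cR^*\\ \|\vk\|>L}}\frac1{\|\vk\|}\le L^{-1/9+o(1)}\mand
\sum_{\substack{k\in\Lambda^*\\ \|k\|>L}}\frac1{\|k\|}\le L^{-1/9+o(1)}.
\end{equation}
So $\kappa$ is finite, and it is positive by~\eqref{eq:low}. Every element of $\cR$ is uniquely a positive integer multiple of an element of $\cR^*$, and all such multiples lie in $\cR$. Hence
\[
\#\cR(H)=\sum_{\vk\in\cR^*(H)}\left\lfloor\frac H{\|\vk\|}\right\rfloor
=H\sum_{\vk\in\cR^*(H)}\frac1{\|\vk\|}+O\left(\#\cR^*(H)\right).
\]
The first formula of the theorem now follows from~\eqref{eq:prim} and~\eqref{eq:tail}.

\subsection{Wavevectors}
The set $\Lambda$ is the union of the progressions $\{k,2k,3k,\ldots\}$ over $k\in\Lambda^*$. A finite intersection of such progressions is either empty or of the form $\{k',2k',3k',\ldots\}$ with $k'\in\Z[i]$. Fix $L$. By inclusion--exclusion, the union of the progressions with $k\in\Lambda^*(L)$ contains $(\kappa_L+o(1))H$ elements of $\Lambda(H)$ as $H\to\infty$, for some constant $\kappa_L$.

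These constants are non-decreasing in $L$ and positive for large $L$. They are bounded by $\sum_{k\in\Lambda^*}\|k\|^{-1}$, so they tend to a limit $\kappa_0>0$. By~\eqref{eq:tail}, the remaining progressions contain at most $HL^{-1/9+o(1)}$ elements of $\Lambda(H)$, uniformly in $H$. Letting first $H\to\infty$ and then $L\to\infty$, we obtain $\#\Lambda(H)/H\to\kappa_0$.

\section{Proof of Theorem~\ref{thm:vert}}
The integer $r$ is odd. Put
\[
x=\frac{r-1}2+s,\qquad t=x+ias,\qquad m=s(r+2s),\qquad \alpha=1+ia.
\]
Since $2x+1=r+2s$, the equation for $r$ and $s$ gives
\[
x^2+x-a^2s^2=\frac{(r+2s)^2-1}4-a^2s^2=m\mand (2x+1)as=am.
\]
In other words, $t(t+1)=m\alpha$. So the shape $\vu=(1,t,-1-t)$ has $Q=1+m\alpha$ and $C=-m\alpha$. It is non-degenerate, because $\Delta=-as\ne0$ and $x\ge1$ implies $1<|t|<|t+1|$.

Now let
\[
\lambda=i\bar\alpha Q=a+i\left(1+(a^2+1)m\right)=a+ib.
\]
The sum of the reciprocals of the entries of $\lambda\vu$ is
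\[
-\frac{Q}{\lambda C}=\frac1{im|\alpha|^2}\in i\R,
\]
so $\lambda\vu$ is a triad, with first entry $a+ib$. As $a\mid s$, we have $b\equiv1\pmod a$, so the triad is primitive. It is non-zonal by Lemma~\ref{lem:param}. Hence $a+ib\in\Lambda^*$.

Finally, $4a^2(a^2+1)$ is positive and not a square. So the Pell equation $r^2-4a^2(a^2+1)s_0^2=1$ has infinitely many solutions in positive integers. Taking $s=|a|s_0$ gives arbitrarily large values of $b$.

\section{Comments}
The true order of $\#\cR^*(H)$ remains open. Our argument gives the exponent $8/9$ when $U\asymp V$ and $A$, $B$, $E$ are about $U^{6/7}$, $U^{5/7}$, $U^{4/7}$, respectively. Any improvement has to treat this range differently.

We have not settled Kopp's conjecture on horizontal lines~\cite[Conjecture~1.5]{Kopp}, which implies that each of them contains only finitely many points of $\Lambda$. For the same reason we say nothing about his function $F_2$, which counts the points of $\Lambda^*$ in a horizontal strip.

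One may also ask about rectangular tori. If the square of the aspect ratio is rational, the field $\Q(i)$ is replaced by a general imaginary quadratic field. We expect the method to adapt, except for $\Q(\sqrt{-3})$. There $Q$ can vanish, and every equilateral triangle of wavevectors is resonant.

\end{document}
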